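# Exact minimax change detection for dependent data and arbitrary observable change times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moustakides (2008) proved that an extended CUSUM rule is minimax optimal when a Brownian drift can change only at the jumps of an independent, observed Poisson process. We solve the same problem, at every false-alarm level, for general observations and general event times in discrete or continuous time. The optimal rule is a CUSUM whose reset level and threshold come from a monotone convex recursion. As a special case we obtain the exact solution of Lorden's original problem for dependent sequences, including Markov chains. For Brownian motion with renewal events, we prove that a constant threshold is optimal if and only if the events are Poisson.

## 1. Introduction

### 1.1 The problem

Time is either $[0,\infty)$, and then we put $\delta=0$, or $\{0,1,2,\dots\}$, and then $\delta=1$. In discrete time, $\int_s^t$ means the sum over $s,\dots,t-1$.

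The filtration $(\mathcal F_t)$ is right-continuous and $\mathcal F_0$ is trivial. The pre-change law $P$ and the post-change law $Q$ are equivalent on each $\mathcal F_t$, and we augment by these common null sets. Let $L_t>0$ be the càdlàg likelihood ratio of $Q$ to $P$, and put $L_{s,t}=L_t/L_s$. Expectations are written $E$ and $E_Q$.

The change can occur only at *events*, which are finite stopping times $0=\tau_0<\tau_1<\cdots$ tending to infinity. Put $\mathcal G_n=\mathcal F_{\tau_n}$. As in [14], after a change at $\tau_n$ the future has conditional law $Q(\cdot\mid\mathcal G_n)$.

A *rule* is a stopping time $T\ge\delta$ that may depend measurably on independent auxiliary randomness. Let $I_n=\mathbf 1\{T\ge\tau_n+\delta\}$. The worst-case delay $J(T)$ is the least $d$ such that
$$E_Q[(T-\tau_n)^+\mid\mathcal G_n]\le d\,E[I_n\mid\mathcal G_n]\quad\text{a.s., for all }n.\tag{1}$$
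The expectation on the right averages only over the auxiliary randomness.

For nonrandomized rules, $J$ is the extended Lorden measure (4.2) of [14]. In discrete time with $\tau_n=n$, it is Lorden's measure [9]. The problem is
$$\text{minimize }J(T)\quad\text{subject to}\quad ET\ge\gamma.\tag{2}$$

### 1.2 Previous results

For Lorden's measure, CUSUM is exactly optimal for i.i.d. data (Moustakides [12], Ritov [16]) and for Brownian motion (Beibel [2], Shiryaev [18]). Figueroa-López and Ólafsson [6] extended this to Lévy processes.

For the extended measure, the main theorem of [14] treats a constant Brownian drift and independent Poisson events. The optimal rule there is
$$S_\nu=\inf\{t:C_t\ge\nu\},\qquad C_t=\max_{n:\,\tau_n\le t}\log L_{\tau_n,t}.$$
Sezer [17] solved a Bayesian version of that model.

For dependent data, CUSUM is first-order asymptotically optimal under stability conditions (Lai [8]), and without them even this can fail (Mei [11]). The exact results use other criteria:

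- an information or jump-count clock [13, 3, 5];
- the probability of immediate detection [15];
- a delay with prescribed weights on a finite horizon [7].

Tajer [19] recently characterized the exact value of Pollak's criterion for i.i.d. data.

To my knowledge, (2) has been solved for all $\gamma$ only in models where $\log L$ has stationary independent increments. Theorem 1 removes that restriction, together with the restriction to Poisson events.

## 2. Results

Let $\tau_n'$ be the first event at or after $\tau_n+1$. We make two assumptions.

**(A)** For some $K<\infty$, $E_Q[\tau_n'-\tau_n\mid\mathcal G_n]\le K$ for all $n$.

**(B)** Every rule with $J(T)<\infty$ has $ET<\infty$.

Condition (A) is automatic when $\tau_n=n$. Condition (B) is a nondegeneracy condition: if it fails, the value of (2) stays bounded as $\gamma\to\infty$. Define
$$\Gamma(d)=\sup\{ET:J(T)\le d\}.$$

Fix $d>\delta$, and call $[\tau_n+\delta,\tau_{n+1}+\delta)$ *cycle $n$*. Given a $\mathcal G_{n+1}$-measurable function $W_{n+1}$ on $[0,\infty)$, define
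$$R_t(z,\rho)=\int_t^\rho(1-zL_{t,s})\,ds+\mathbf 1\{\rho=\tau_{n+1}\}\,W_{n+1}(zL_{t,\rho})^+ .$$
With $\rho$ ranging over stopping times, put
$$\begin{aligned}U_n(z)&=\operatorname*{ess\,sup}_{\tau_n+\delta\le\rho\le\tau_{n+1}}E[R_{\tau_n}(z,\rho)\mid\mathcal G_n],\\ W_n(z)&=\min_{y\ge z}\{U_n(y)+d(y-z)\}.\end{aligned}\tag{3}$$
For $t$ in cycle $n$, put
$$Y_t(z)=\operatorname*{ess\,sup}_{t\le\rho\le\tau_{n+1}}E[R_t(z,\rho)\mid\mathcal F_t].$$
The *reset level* $b_n$ is the least minimizer of $U_n(y)+dy$ over $y\ge0$. The *threshold* and the *statistic* are
$$a_t=\inf\{z\ge0:Y_t(z)=0\},\qquad Z_t=\max_{n:\,\tau_n+\delta\le t}b_nL_{\tau_n,t}.$$
Finally, let
$$\underline T=\inf\{t\ge\delta:Z_t\ge a_t\},\qquad\overline T=\inf\{t\ge\delta:Z_t>a_t\}.$$

**Theorem 1.** Assume (A) and (B), and let $d>\delta$.

1. Run (3) backwards from $W_N\equiv0$. As $N\to\infty$, the resulting functions increase to a solution $(W_n)_{n\ge0}$ of (3), and $\Gamma(d)=W_0(0)$.
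2. For this solution, the rule $T_d$ of Section 4.1 satisfies $J(T_d)\le d$ and $ET_d=\Gamma(d)$. It stops when $Z$ crosses $a$. Randomization is used only to decide whether equality counts as a crossing.
3. Every rule with $J(T)\le d$ and $ET=\Gamma(d)$ satisfies $\underline T\le T\le\overline T$ a.s.
4. $\Gamma$ is continuous on $(\delta,\infty)$, with limits $\delta$ and $\infty$ at the endpoints. For every $\gamma>\delta$, the value of (2) is the least root $d$ of $\Gamma(d)=\gamma$, and $T_d$ attains it.

The quantities $a_t$ and $b_n$ are determined by the conditional law of the future. In Markov models they are therefore functions of the current state.

**Corollary 2 (Lorden's problem for Markov chains).** In discrete time let $\tau_n=n$. Suppose we observe a Markov chain $X$ on a standard Borel space, with fixed $X_0$. Its kernel is $p(x,dx')$ before the change and $\ell(x,x')p(x,dx')$ after it, where $\ell>0$. Assume (B); it holds for every finite state space. Let $w=\lim w_k$, where $w_0=0$ and
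$$w_{k+1}(x,z)=\min_{y\ge z}\Big\{1-y+d(y-z)+\int w_k\big(x',y\ell(x,x')\big)^+p(x,dx')\Big\}.$$
Let $a(x)$ be the zero of $w(x,\cdot)$. Let $b(x)$ be the least minimizer of
$$(d-1)y+\int w\big(x',y\ell(x,x')\big)^+p(x,dx').$$
Then $\Gamma(d)=w(X_0,0)$, and the optimal rule stops when
$$Z_n=\max\{Z_{n-1},b(X_{n-1})\}\,\ell(X_{n-1},X_n),\qquad Z_0=0,$$
crosses $a(X_n)$, with ties resolved as in Theorem 1.

In continuous time, let $\mathcal N$ count the events and let $A_t$ be the *age*, that is, the time since the last event.

**Theorem 3 (Lévy observations).** Let the filtration be generated by $\mathcal N$ and a process $X$ that is Lévy under both $P$ and $Q$. In the following two cases, (A) and (B) hold, and an optimal rule has the stated form, with ties resolved as in Theorem 1.

(a) Suppose $(X,\mathcal N)$ is jointly Lévy under both laws. The events may depend on $X$, and their rate may change. Then the rule stops when $C_t$ crosses a constant.

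(b) Suppose $\mathcal N$ is a renewal process with finite mean gap, independent of $X$, with the same law under $P$ and $Q$. Then the rule stops when $C_t$ crosses $\nu(A_t)$, for a deterministic function $\nu(\cdot)$.

**Theorem 4 (only Poisson events give a constant threshold).** In case (b), let $X$ be a Brownian motion whose drift changes from $0$ to $\mu\ne0$. For every $\gamma>0$, the optimal rule is a.s. unique and nonrandomized.

If the gaps are exponential, this rule is some $S_\nu$. If they are not, then for every $\nu>0$ there is a nonrandomized rule $T$ with $ET=ES_\nu$ and $J(T)<J(S_\nu)$.

The optimality assertion for exponential gaps is the main theorem of [14]. In general, $a$ and $b$ are given by the recursion, not in closed form.

**Sources of ideas.** The weighted bound in Section 4.3 generalizes those of [12, 14, 16]; here the weights are produced by (3). Accumulating the multipliers of forward-looking constraints is familiar from recursive contracts [10], and the running-maximum structure from [1]. Stopping problems are iterated between events in [17]. The analogue of $\Gamma$ for Pollak's criterion is used in [19].

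## 3. One cycle

Constraint (1) is preserved by mixtures. If $\Gamma(d)=\infty$, we could mix rules with $ET_k\ge2^k$ using weights $2^{-k}$, contradicting (B). Thus $\Gamma$ is finite. Also $J(\tau_n)\le nK$, so $E\tau_n<\infty$.

For stopping times $\sigma\le\rho$ with $\sigma$ finite, we repeatedly use
$$E\Big[\int_\sigma^\rho L_{\sigma,s}\,ds\Bigm|\mathcal F_\sigma\Big]=E_Q[\rho-\sigma\mid\mathcal F_\sigma].$$

We also use a standard theorem of optimal stopping [4, Ch. 2]. Consider an adapted reward between two finite stopping times, whose absolute value has an integrable supremum. In continuous time, suppose it is càdlàg with no negative jumps. Then its Snell envelope has a càdlàg version, and the first time the envelope equals the reward is the smallest optimal stopping time.

**Signed numbers.** To handle ties we use symbols $z-$ (for $z>0$) and $z+$ (for $z\ge0$), placed immediately below and above $z$. Thus $z+>a$ means $z\ge a$, while $z->a$ means $z>a$. Multiplication by a positive number preserves the sign.

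For convex $f$ and $\zeta=z\pm$, define
$$\mathsf Df(\zeta)=-f'(z\pm),\qquad\mathsf Hf(\zeta)=f(z)+z\,\mathsf Df(\zeta)\le f(0).$$
The corresponding one-sided tangent is $y\mapsto\mathsf Hf(\zeta)-y\,\mathsf Df(\zeta)$. For our value functions, $\mathsf D$ will be a mean delay and $\mathsf H$ a mean time to false alarm.

Let $\mathcal C_n$ be the set of $\mathcal G_n$-measurable, convex, nonincreasing, $d$-Lipschitz functions $W$ with $W(z)\ge-\delta z$ and $EW(0)<\infty$.

Fix $n$ and $W=W_{n+1}\in\mathcal C_{n+1}$. Write $\sigma=\tau_n$, $\tau=\tau_{n+1}$, $\ell_t=L_{\sigma,t}$ and $R=R_\sigma$. Define
$$\theta_n(\zeta)=\inf\{t\text{ in cycle }n:\zeta\ell_t>a_t\},$$
$$\rho(\zeta)=\theta_n(\zeta)\wedge\tau,\qquad\chi(\zeta)=\mathbf 1\{\theta_n(\zeta)=\infty\}.$$

**Lemma 5.** The following statements hold, also for $\mathcal G_n$-measurable arguments.

(a) $U_n$ is convex, nonincreasing and $(K+d)$-Lipschitz. Moreover, $U_n(z)\ge\delta(1-z)$ and $EU_n(0)<\infty$.

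(b) The times $\rho(z\pm)$ attain $U_n(z)$. Every $\rho$ that attains it satisfies $\rho(z+)\le\rho\le\rho(z-)$, where $\rho(0-)=\tau$.

(c) For every signed number $\zeta$,
$$\begin{aligned}\mathsf DU_n(\zeta)&=E_Q[\rho(\zeta)-\sigma+\chi(\zeta)\,\mathsf DW(\zeta\ell_\tau)\mid\mathcal G_n],\\ \mathsf HU_n(\zeta)&=E[\rho(\zeta)-\sigma+\chi(\zeta)\,\mathsf HW(\zeta\ell_\tau)\mid\mathcal G_n].\end{aligned}\tag{4}$$

*Proof.* The reward $R(z,\rho)$ is convex and nonincreasing in $z$. It has Lipschitz constant $\Lambda=\int_\sigma^\tau\ell_s\,ds+d\ell_\tau$, and $E[\Lambda\mid\mathcal G_n]\le K+d$. Its absolute value is at most $\tau+W(0)+z\Lambda$. These facts and the choice $\rho=\sigma+\delta$ give (a).

In continuous time, the only jump of the reward is a nonnegative one at $\tau$. The stopping theorem therefore applies. During the cycle, the Snell envelope equals
$$\int_\sigma^t(1-z\ell_s)\,ds+Y_t(z\ell_t).$$
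Choose càdlàg versions for rational $z$, and extend them using the Lipschitz bound $E[\Lambda\mid\mathcal F_t]$. Then $Y_t(z)$ is right-continuous in $t$, and Lipschitz in $z$ locally uniformly in $t$. It vanishes exactly when $z\ge a_t$. The same bound allows $\mathcal G_n$-measurable $z$, by localization and approximation. It follows that $\rho(z+)$ is the smallest optimal time.

Let $\rho$ be optimal for $z$. Take $z'<z$ and put $\rho'=\rho(z'+)$. On $\{\rho>\rho'\}$,
$$R(z,\rho)-R(z,\rho')<R(z',\rho)-R(z',\rho'),$$
and the right side has nonpositive conditional mean given $\mathcal F_{\rho'}$. Hence $\rho\le\rho'$, since otherwise $\rho\wedge\rho'$ would be better than $\rho$. As $z'\uparrow z$, we have $\theta_n(z'+)\downarrow\theta_n(z-)$. This gives $\rho\le\rho(z-)$.

Denote the right sides of (4) by $g(\zeta)$ and $h(\zeta)$. For $(\rho,\chi)=(\rho(z+),\chi(z+))$ we have
$$\mathbf 1\{\rho=\tau\}W(z\ell_\tau)^+=\chi W(z\ell_\tau).$$
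In continuous time this holds because $W\ge0$. In discrete time it holds because $Y_\tau=W^+$. Consequently
$$U_n(y)\ge E\Big[\int_\sigma^\rho(1-y\ell_s)\,ds+\chi W(y\ell_\tau)\Bigm|\mathcal G_n\Big]\ge h(z+)-y\,g(z+),\tag{5}$$
with equality throughout at $y=z$. Thus $h(z+)-y\,g(z+)$ is a supporting line of $U_n$ at $z$.

Let $z'$ tend to $z$ strictly monotonically, from the side specified by $\zeta=z\pm$. Supporting lines at $z'$ converge to the one-sided tangent at $\zeta$, and the same is true for $W$. By dominated convergence, it remains to identify the limit of $(\rho(z'+),\chi(z'+))$. If $\zeta=z-$, or if time is discrete, this limit is $(\rho(\zeta),\chi(\zeta))$ directly from the definitions.

In continuous time with $z'\downarrow z$, the limits satisfy $\rho^*\le\rho(z+)$ and $\chi^*\le\mathbf 1\{\rho^*=\tau\}$. Passing to the limit in the equality case of (5) gives
$$U_n(z)=E\Big[\int_\sigma^{\rho^*}(1-z\ell_s)\,ds+\chi^*W(z\ell_\tau)\Bigm|\mathcal G_n\Big]\le E[R(z,\rho^*)\mid\mathcal G_n].$$
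So $\rho^*$ is optimal, whence $\rho^*=\rho(z+)$. Also $W(z\ell_\tau)=0$ on $\{\chi^*\ne\chi(z+)\}$. On that event $W$ vanishes to the right of $z\ell_\tau$, so both terminal terms in (4) are zero. This proves (c).

Finally, subtract $z$ times the first line of (4) from the second. This shows that $\rho(z-)$ is also optimal. ∎

**The reset.** Since $d>\delta$, part (a) shows that $b_n$ exists and
$$W_n(z)=U_n(z\vee b_n)+d(b_n-z)^+.\tag{6}$$
Together with (a) and (4), this gives
$$W_n\in\mathcal C_n,\quad\delta\le\mathsf DW_n\le d,\quad0\le\mathsf HW_n\le W_n(0),\quad(d-\delta)b_n\le W_n(0).\tag{7}$$

If $b_n>0$, then $\mathsf DU_n(b_n+)\le d\le\mathsf DU_n(b_n-)$. Use a fresh uniform variable $\eta_n$ to choose $\beta_n\in\{b_n-,b_n+\}$, with $\mathcal G_n$-measurable probabilities that give $\mathsf DU_n(\beta_n)$ mean $d$. If $b_n=0$, put $\beta_n=0+$. For every $\zeta$, averaging over $\eta_n$ gives
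$$E_{\eta_n}\mathsf DU_n(\zeta\vee\beta_n)=\mathsf DW_n(\zeta),\qquad E_{\eta_n}\mathsf HU_n(\zeta\vee\beta_n)=\mathsf HW_n(\zeta).\tag{8}$$
For $\zeta\ge b_n+$ this is immediate from (6). For $\zeta\le b_n-$, both sides of the first identity equal $d$, and both sides of the second equal $U_n(b_n)+db_n$.

## 4. Proof of Theorem 1

A *solution for $d$* is a finite or infinite sequence $W_n\in\mathcal C_n$ that satisfies (3).

### 4.1 The rule of a solution

The rule *started at $m$* is defined by
$$\xi_m=0+,\qquad\zeta_n=\xi_n\vee\beta_n,\qquad\xi_{n+1}=\zeta_nL_{\tau_n,\tau_{n+1}},\qquad T=\inf_{n\ge m}\theta_n(\zeta_n).$$
For $m=0$ and $t$ in cycle $n$, the number underlying $\zeta_nL_{\tau_n,t}$ is $Z_t$. So this rule stops when $Z$ crosses $a$, and the sign resolves ties. The rule $T_d$ is the rule started at $0$ for the solution in part 1.

Let $\widehat{\mathcal G}_n=\mathcal G_n\vee\sigma(\eta_0,\dots,\eta_{n-1})$. Both $I_n$ and $\xi_n$ are $\widehat{\mathcal G}_n$-measurable. Alternating (8) and (4) gives, for $m\le n\le N$,
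$$I_n\mathsf DW_n(\xi_n)=E_Q[(T\wedge\tau_N-\tau_n)^++I_N\mathsf DW_N(\xi_N)\mid\widehat{\mathcal G}_n],\tag{9}$$
$$I_n\mathsf HW_n(\xi_n)=E[(T\wedge\tau_N-\tau_n)^++I_N\mathsf HW_N(\xi_N)\mid\widehat{\mathcal G}_n].\tag{10}$$
For an infinite solution, (7) and (9) imply
$$E_Q[(T-\tau_n)^+\mid\widehat{\mathcal G}_n]\le dI_n\qquad(n\ge m).\tag{11}$$

Let $W^{d,N}$ be the finite solution with $W_N^{d,N}\equiv0$. For $m<N$, let $T^d_{m,N}$ be its rule started at $m$ and truncated at $\tau_N$. It also satisfies (11), so $J(T^d_{m,N})\le mK+d$. By (10),
$$E[T^d_{m,N}-\tau_m\mid\widehat{\mathcal G}_m]=W_m^{d,N}(0).\tag{12}$$
In particular, $EW_m^{d,N}(0)\le\Gamma(mK+d)$ for all $N$.

### 4.2 Limits

The recursion is stable under limits in the following sense. Suppose $d_k\to d>\delta$, $W^k_{n+1}\to W_{n+1}$ pointwise, and $E\sup_kW^k_{n+1}(0)<\infty$. Then
$$|U_n^k(z)-U_n(z)|\le E\big[\,|W^k_{n+1}(z\ell_\tau)^+-W_{n+1}(z\ell_\tau)^+|\bigm|\mathcal G_n\big]\to0.$$
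By Lemma 5(a), the convergence is locally uniform and the minimizers in (3) stay bounded. Hence $W_n^k\to W_n$.

The recursion is monotone in $W_{n+1}^+$ and in $d$. So $W_n^{d,N}$ increases with $N>n$. By the bound after (12), its limit $W_n^d$ lies in $\mathcal C_n$. By stability, $W^d$ is an infinite solution. It is nondecreasing in $d$.

### 4.3 The upper bound

**Lemma 6.** Let $W$ be an infinite solution for $d$, and let $T$ be any rule with $J(T)\le d$. Then $ET\le W_0(0)$. Equality implies $\underline T\le T\le\overline T$.

*Proof.* Define
$$x_0=0,\qquad y_n=x_n\vee b_n,\qquad x_{n+1}=y_nL_{\tau_n,\tau_{n+1}},\qquad\Delta_n=y_n-x_n\ge0.$$
These variables are integrable by (7). Put $\rho_n=T\wedge\tau_{n+1}$ and
$$e_n=E\Big[I_n\Big(U_n(y_n)-\int_{\tau_n}^{\rho_n}(1-y_nL_{\tau_n,s})\,ds\Big)-I_{n+1}W_{n+1}(x_{n+1})\Big].$$
Apply the definition of $U_n$ for each value of the auxiliary randomness. It gives
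$$e_n\ge0,\qquad e_n+E[I_{n+1}W_{n+1}(x_{n+1})]\ge0.\tag{13}$$

We have $U_n(y_n)=W_n(x_n)-d\Delta_n$ and $y_nL_{\tau_n,s}=\sum_{k\le n}\Delta_kL_{\tau_k,s}$. Summing over $n<N$ therefore yields
$$\begin{aligned}W_0(0)={}&E[T\wedge\tau_N]+\sum_{n<N}e_n+E[I_NW_N(x_N)]\\&+\sum_{n<N}E\Big[\Delta_n\Big(dI_n-E_Q[(T\wedge\tau_N-\tau_n)^+\mid\mathcal G_n]\Big)\Big].\end{aligned}$$
The last sum is nonnegative by (1). Using (13) and letting $N\to\infty$, we obtain
$$ET+\sum_ne_n\le W_0(0).$$

If $ET=W_0(0)$, then every $e_n$ is zero. Hence $\rho_n$ attains $U_n(y_n)$ on $\{I_n=1\}$. In continuous time, Lemma 5(b) now gives $\underline T\le T\le\overline T$.

In discrete time it remains to check the decision at $\tau_{n+1}$. On $\{T\ge\tau_{n+1}\}$, the equality $e_n=0$ forces
$$I_{n+1}W_{n+1}(x_{n+1})=W_{n+1}(x_{n+1})^+.$$
By (7), $W_{n+1}$ is strictly decreasing. So the rule continues there if $Z<a$ and stops if $Z>a$. ∎

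### 4.4 Attainment

We must show that the terminal term in (10) vanishes in the limit. If it did not, a rule with finite delay could collect it infinitely often, contradicting (B).

**Lemma 7.** Let $W$ be an infinite solution for $d$. Suppose that, for some $c>\delta$, $W_n(0)\le W_n^c(0)$ for all $n$. Then its rule $T$ started at $0$ satisfies $J(T)\le d$ and $ET=W_0(0)=\Gamma(d)$.

*Proof.* The delay bound is (11). By (7) and (10),
$$0\le W_0(0)-E[T\wedge\tau_N]\le E[I_NW_N^c(0)].$$
In view of Lemma 6, it suffices to show that the right side tends to zero along a subsequence.

Choose $0=n_0<n_1<\cdots$ such that
$$E\big[W^c_{n_j}(0)-W_{n_j}^{c,n_{j+1}}(0)\big]\le2^{-j}.$$
Let $T^{(j)}=T^c_{n_j,n_{j+1}}$, built with the same variables $\eta_n$. Let $\kappa=\min\{n:I_n=0\}$. This is a stopping index for $(\widehat{\mathcal G}_n)$, and it is finite under both laws by (11) and (B). Define a rule by
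$$T^*=\tau_\kappa\vee T^{(j)}\quad\text{on }\{n_j\le\kappa<n_{j+1}\}.$$

To bound its delay, fix $m$ and write
$$(T^*-\tau_m)^+\le(\tau_{\kappa\vee m}-\tau_m)+(T^*-\tau_{\kappa\vee m})^+.$$
By (11) for the rules $T^{(j)}$, the second term has conditional $Q$-mean at most $c$ given $\widehat{\mathcal G}_{\kappa\vee m}$.

For the first term, define stopping indices by $m_0=m$ and $\tau_{m_{i+1}}=\tau'_{m_i}$. Then
$$\tau_{\kappa\vee m}-\tau_m\le\sum_iI_{m_i}(\tau_{m_{i+1}}-\tau_{m_i}),\qquad\sum_iI_{m_i}\le1+(T-\tau_m)^+.$$
By (A) and (11), the first term has conditional $Q$-mean at most $K(1+d)$ given $\widehat{\mathcal G}_m$.

Since $\{T^*\ge\tau_m+\delta\}\in\widehat{\mathcal G}_m$, we conclude that $J(T^*)\le K(1+d)+c$. Hence $ET^*<\infty$ by (B).

The intervals $[\tau_{n_j},T^{(j)})$ with $I_{n_j}=1$ are disjoint and lie in $[0,T^*)$. Thus (12) gives
$$\sum_jE[I_{n_j}W^c_{n_j}(0)]\le2+\sum_jE[I_{n_j}(T^{(j)}-\tau_{n_j})]\le2+ET^*<\infty.$$
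The terms on the left therefore tend to zero. ∎

### 4.5 Conclusion

Lemmas 6 and 7, applied to $W^d$, prove parts 1–3.

Let $d_k\to d>\delta$ monotonically. By Section 4.2, $\lim_kW^{d_k}$ is a solution for $d$. It is dominated by $W^c$ with $c=\sup_kd_k$. Lemma 7 gives $\Gamma(d)=\lim_k\Gamma(d_k)$, so $\Gamma$ is continuous. Deterministic rules show that $\Gamma(d)\ge\lfloor d\rfloor$.

For $\delta<d\le c$ and $y\ge0$, the recursion gives
$$\Gamma(d)\le\delta+(d-\delta)y+E\sup_{\delta\le t\le\tau_1}\Big[\int_\delta^t(1-yL_s)\,ds+\mathbf 1\{t=\tau_1\}W_1^c(yL_t)^+\Big].$$
The supremum lies between $0$ and $\tau_1+W_1^c(0)$. It tends to zero as $y\to\infty$, because $\inf_{s\le\tau_1}L_s>0$ and, in discrete time, $W_1^c(z)\to-\infty$ as $z\to\infty$. Letting $d\downarrow\delta$ and then $y\to\infty$ gives $\Gamma(\delta+)=\delta$.

So for each $\gamma>\delta$, the equation $\Gamma(d)=\gamma$ has a least root $d$. Every rule with $J(T)<d$ has $ET<\gamma$, while $ET_d=\gamma$. This proves part 4. ∎

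## 5. Markov and Lévy models

**Lemma 8.** Suppose that for every integer $r\ge1$ there are $M\ge1$ and events $0=\sigma_0<\sigma_1<\cdots$, selected by stopping indices, such that $\sigma_{i+1}>\sigma_i+r$ and
$$E[\sigma_{i+1}-\sigma_i\mid\mathcal F_{\sigma_i}]\le M,\qquad Q(L_{\sigma_i,\sigma_i+r}>M\mid\mathcal F_{\sigma_i})\le\tfrac14.$$
Then (B) holds.

*Proof.* Take $r\ge2J(T)$ and put $B_i=\{T\ge\sigma_i+\delta\}$. Condition on $\mathcal F_{\sigma_i}$ and $B_i$. By Markov's inequality, the event
$$\{T\le\sigma_i+r,\ L_{\sigma_i,\sigma_i+r}\le M\}$$
has $Q$-probability at least $1/4$. Its $P$-probability is therefore at least $1/(4M)$. Thus $P(B_i)\le(1-1/(4M))^i$, and $ET\le M\sum_iP(B_i)<\infty$. ∎

**Proof of Corollary 2.** For a finite state space, apply Lemma 8 with $\sigma_i=i(r+1)$. For any state space, the only admissible time in (3) is $\rho=n+1$. Induction and the Markov property give $W_n^{d,N}(z)=w_{N-n}(X_n,z)$. Now apply Theorem 1. ∎

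**Proof of Theorem 3.** In both cases the events form a renewal process with finite mean under each law. This gives (A). Lemma 8 gives (B), with $\sigma_{i+1}$ the first event after $\sigma_i+r$.

Let $s^*=\operatorname{ess\,sup}\tau_1$ and $0\le s<s^*$. On $\{\tau_{n+1}>\tau_n+s\}$, the increments of $(X,\mathcal N,\log L)$ after $\tau_n+s$ are independent of the past. Their law depends only on $s$ in case (b), and not even on $s$ in case (a).

By induction, $W_n^{d,N}$ is deterministic and depends only on $N-n$. Hence $W_n=W$, $U_n=U$ and $b_n=b$ are deterministic. For each $s$, it follows that $Y_{\tau_n+s}(z)$ equals a deterministic $Y(s,z)$ a.s. on the event above. Right-continuity of $Y_t$ implies right-continuity of $Y(\cdot,z)$. So $Y_t(z)=Y(A_t,z)$ for all $t$ and $z$ simultaneously, and $a_t=a(A_t)$. In case (a), $a$ is constant.

We have $a(s)>0$ because $Y(s,0)>0$. Therefore $b>0$, since otherwise $T_d$ would never stop. Finally, $Z_t=be^{C_t}$, so we may take $\nu(s)=\log(a(s)/b)$. ∎

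## 6. Proof of Theorem 4

Rescale time so that $u=\log L$ is a standard Brownian motion with drift $-\frac12$ under $P$ and $+\frac12$ under $Q$. We keep the notation of the preceding proof.

### Step 1: $b<a(0)$

Since $U=Y(0,\cdot)\ge0$, we have $b\le a(0)$. Suppose that $b=a(0)$, and let $\rho=\rho(b-)$ in cycle $0$. Since $\mathsf DU(b-)\ge d>0$, this time is not a.s. zero. As $\mathcal F_0$ is trivial, $\rho>0$ a.s. Put $c=E\int_0^\rho L_s\,ds>0$.

The time $\rho$ is optimal for $b$, so its continuation value is nonnegative. Using it with a parameter $z\le b$ gives
$$Y(t,zL_t)\ge(b-z)\,E\Big[\int_t^\rho L_s\,ds\Bigm|\mathcal F_t\Big]\quad\text{on }\{\rho>t\}.$$
As $t\downarrow0$, the conditional expectation tends to $c$ in probability, $P(\rho>t)\to1$, and $P(L_t\ge1)\to\frac12$. The function $Y(t,\cdot)$ is deterministic and nonincreasing. Hence, for small $t$,
$$Y(t,z)\ge\tfrac c2(b-z)^+\quad\text{for all }z.$$
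The supermartingale property of the Snell envelope now gives
$$0=U(b)\ge-bt+\tfrac{cb}2\,P(\tau_1>t)\,E(1-L_t)^+.$$
This is impossible for small $t$, because $E(1-L_t)^+\sim\sqrt{t/(2\pi)}$.

### Step 2: there are no ties

Cycle $n$ starts from $y_n=x_n\vee b$. For $n\ge1$, the variable $x_n$ has no atoms, being conditionally lognormal. By Step 1, $y_n\ne a(0)$ a.s.

If $y_n>a(0)$, the weak and strict crossings both occur at once. If $y_n<a(0)$, right-continuity of $Y$ rules out a crossing at age zero. If the two crossing times then differed, there would be rationals $0<s_1<s_2<s^*$ with
$$\sup_{s_1\le s\le s_2}\big[\log y_n+u_{\tau_n+s}-u_{\tau_n}-\log a(s)\big]=0.$$
This supremum is the Gaussian variable $u_{\tau_n+s_1}-u_{\tau_n}$ plus an independent variable. It is therefore zero with probability zero.

Thus $\underline T=\overline T$ a.s. By Theorem 1, the optimal rule is unique and nonrandomized. For exponential gaps, Theorem 3(a) identifies it as some $S_\nu$.

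It remains to show that if some $S_\nu$ with $\nu>0$ is optimal for $\gamma=ES_\nu$, then the gaps are exponential. Assume such optimality from now on, so that $S_\nu=\underline T$.

### Step 3: the threshold is constant

For $0<s<s^*$, the variable $C_s$ takes values arbitrarily close to $\nu$ with positive probability on $\{\tau_1\wedge S_\nu>s\}$. Hence $a(s)\ge be^\nu$. The same argument at time $\tau_1$ covers $s=0$.

On $\{S_\nu<\tau_1\}$, the time $S_\nu$ has a positive density on $(0,s^*)$, and $Y(S_\nu,be^\nu)=0$. Thus $Y(s,be^\nu)=0$ for almost every $s$, and for every $s$ by right-continuity. So $a\equiv be^\nu$.

Let $g(x,s)$ and $h(x,s)$ be the means of $S_\nu$ under $Q$ and $P$, respectively, when $C$ starts from $x$ at age $s$ with no initial reset. Put $\Phi(x,s)=Y(s,be^x)$.

Apply (4) to the first cycle of this delayed renewal model, and (9)–(10) to the later cycles. The terminal terms are bounded by $dI_N$ and $W(0)I_N$, so they vanish in the limit. Weak and strict crossings of a constant level coincide for Brownian motion. Hence both one-sided tangents of $Y(s,\cdot)$ at $be^x$ equal $y\mapsto h(x,s)-y\,g(x,s)$. It follows that $\Phi(\cdot,s)$ is continuously differentiable, vanishes on $[\nu,\infty)$, and satisfies
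$$\Phi=h-be^xg,\qquad\partial_x\Phi=-be^xg.\tag{14}$$

### Step 4: on $[0,\nu]$, $\Phi$ does not depend on the age

Let $\phi$ solve
$$\tfrac12(\phi''-\phi')=be^x-1,\qquad\phi(\nu)=\phi'(\nu)=0,$$
and put $f(s)=\Phi(0,s)-\phi(0)$.

For $0<x<\nu$, let $\sigma$ be the exit time of $x+u$ from $(0,\nu)$. Events before $\sigma$ do not move $C$. Write $E^s$ for expectation with initial age $s$. The Markov property for $g$ and $h$, with a change of measure, gives
$$\Phi(x,s)=E^s\Big[\int_0^\sigma(1-be^{x+u_t})\,dt+\mathbf 1\{x+u_\sigma=0\}\,\Phi(0,A_\sigma)\Big].$$
By Itô's formula, $\phi$ satisfies the same identity with terminal value $\phi(0)$. Therefore
$$\Phi(x,s)-\phi(x)=E^s[f(A_\sigma);\ x+u_\sigma=0].\tag{15}$$

For $x>0$ define
$$p_x(t)=\frac{x}{\sqrt{2\pi t^3}}\,e^{-x^2/(2t)-t/8},\qquad\Pi_xf(s)=\int_0^\infty p_x(t)\,E^sf(A_t)\,dt,$$
and let $\Pi_0$ be the identity. The Laplace transform of $p_x$ is $e^{-x\sqrt{2\lambda+1/4}}$. Since the age process is Markov, $\Pi_x\Pi_{x'}=\Pi_{x+x'}$.

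We will use the following uniqueness property.

> $(\ast)$ If $|\psi(t)|\le\mathrm{const}\,(1+t)$ and $\int p_x\psi=0$ for all large $x$, then $\psi=0$ a.e.

After substituting $1/t$ for $t$, this is the uniqueness theorem for Laplace transforms in the variable $x^2/2$.

Let $m(s)$ be the mean residual gap at age $s$. Consider the Banach space of Borel functions with norm $\sup|f|/(1+m)$. It contains our $f$, because $0\le Y(s,z)\le m(s)+W(0)$.

The quantity $E^sm(A_t)$ is the mean wait from time $t$ to the next event. By Wald's identity it is at most $m(s)+\mathrm{const}\,(1+t)$. Hence $\|\Pi_x\|\le\mathrm{const}\,(1+x)e^{-x/2}$, and $x\mapsto\Pi_x$ is norm-differentiable for $x>0$.

By the reflection principle and Girsanov's theorem, the density of $\sigma$ on $\{x+u_\sigma=0\}$ is
$$e^{x/2}\sum_{j\ge0}\big(p_{x+2j\nu}-p_{2\nu-x+2j\nu}\big).$$
Put $F=\sum_{j\ge0}\Pi_{2j\nu}f$. Since $A$ and $u$ are independent, (15) becomes
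$$e^{-x/2}\big(\Phi(x,\cdot)-\phi(x)\big)=\Pi_xF-\Pi_{2\nu-x}F.$$
For each age, the left side is $o(\nu-x)$ as $x\uparrow\nu$. So $\Pi'_\nu F=0$, and the semigroup property gives $\Pi'_xF=0$ for all $x\ge\nu$. Consequently
$$\Pi_xf=\Pi_xF-\Pi_{x+2\nu}F=0\qquad(x\ge\nu).$$
By $(\ast)$, for each $s$ we have $E^sf(A_t)=0$ for almost every $t$. Then (15) gives $\Phi=\phi$ on $(0,\nu)$. By (14) and continuity, $g(0,s)=g_0$ and $h(0,s)=h_0$ do not depend on $s$.

### Step 5: the gaps are exponential

Start $C$ from $-x<0$ at age zero, and let $\sigma_x=\inf\{t:u_t=x\}$. The statistic first equals $0$ at time $\sigma_x\wedge\tau_1$. The density of $\sigma_x$ is $e^{x/2}p_x$ under $Q$ and $e^{-x/2}p_x$ under $P$.

Put $\Psi(t)=E(\tau_1-t)^+$ and $q(x)=E_Q\Psi(\sigma_x)$. Step 4 gives
$$g(-x,0)=g_0+\Psi(0)-q(x),\qquad h(-x,0)=h_0+\Psi(0)-e^{-x}q(x).$$
The function $q$ is smooth, and (14) implies $\partial_xh=be^x\partial_xg$ on the negative half-line. Therefore
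$$(e^{-x}q)'=be^{-x}q',\qquad\text{that is,}\qquad(1-b)q'=q.$$
Since $q$ is positive and nonincreasing, $b>1$. Thus $q(x)=\Psi(0)e^{-rx}$ with $r=1/(b-1)$.

Set $\lambda=r(r+1)/2$. Then $E_Qe^{-\lambda\sigma_x}=e^{-rx}$, so
$$\int_0^\infty p_x(t)\big(\Psi(t)-\Psi(0)e^{-\lambda t}\big)\,dt=0\qquad(x>0).$$
By $(\ast)$ and continuity, $\Psi(t)=\Psi(0)e^{-\lambda t}$. Finally, $P(\tau_1>t)=-\Psi'(t+)$ and $P(\tau_1>0)=1$. Hence $\tau_1$ is exponential with rate $\lambda$. ∎

## References

1. P. Bank and N. El Karoui, A stochastic representation theorem with applications to optimization and obstacle problems, *Ann. Probab.* 32 (2004).
2. M. Beibel, A note on Ritov's Bayes approach to the minimax property of the CUSUM procedure, *Ann. Statist.* 24 (1996).
3. A. Chronopoulou and G. Fellouris, Optimal sequential change detection for fractional diffusion-type processes, *J. Appl. Probab.* 50 (2013).
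4. N. El Karoui, *Les aspects probabilistes du contrôle stochastique*, Lecture Notes in Math. 876 (1981).
5. N. El Karoui, S. Loisel and Y. Salhi, Minimax optimality in robust detection of a disorder time in doubly-stochastic Poisson processes, *Ann. Appl. Probab.* 27 (2017).
6. J. E. Figueroa-López and S. Ólafsson, Change-point detection for Lévy processes, *Ann. Appl. Probab.* 29 (2019).
7. D. Han, F. Tsung and J. Xian, Optimal sequential tests for monitoring changes in the distribution of finite observation sequences, arXiv:1907.13421.
8. T. L. Lai, Information bounds and quick detection of parameter changes in stochastic systems, *IEEE Trans. Inform. Theory* 44 (1998).
9. G. Lorden, Procedures for reacting to a change in distribution, *Ann. Math. Statist.* 42 (1971).
10. A. Marcet and R. Marimon, Recursive contracts, *Econometrica* 87 (2019).
11. Y. Mei, Suboptimal properties of Page's CUSUM and Shiryayev–Roberts procedures in change-point problems with dependent observations, *Statist. Sinica* 16 (2006).
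12. G. V. Moustakides, Optimal stopping times for detecting changes in distributions, *Ann. Statist.* 14 (1986).
13. G. V. Moustakides, Optimality of the CUSUM procedure in continuous time, *Ann. Statist.* 32 (2004).
14. G. V. Moustakides, Sequential change detection revisited, *Ann. Statist.* 36 (2008); arXiv:0804.0741.
15. G. V. Moustakides, Optimum Shewhart tests for Markovian data, *Proc. Allerton Conference* (2015).
16. Y. Ritov, Decision theoretic optimality of the CUSUM procedure, *Ann. Statist.* 18 (1990).
17. S. O. Sezer, On the Wiener disorder problem, *Ann. Appl. Probab.* 20 (2010).
18. A. N. Shiryaev, Minimax optimality of the method of cumulative sums (CUSUM) in the case of continuous time, *Russian Math. Surveys* 51 (1996).
19. A. Tajer, Pollak's minimax quickest change detection: non-asymptotic optimality, arXiv:2608.29491 (2026).
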